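\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SAut}{\Sigma\mathrm{Aut}}
\newcommand{\SOut}{\Sigma\mathrm{Out}}
\newcommand{\PAut}{\Sigma_0\mathrm{Aut}}
\newcommand{\POut}{\Sigma_0\mathrm{Out}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
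\newtheorem{lem}[teo]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\title{The McCullough-Miller complex for graph products and its fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a McCullough-Miller complex for the group of symmetric outer automorphisms of a graph product of arbitrary groups, and we prove that every subgroup with bounded orbits has a contractible fixed point set. The case of the trivial subgroup already contains the contractibility theorems of McCullough and Miller for free products and of Ardaiz Gal\'e and Mart\'inez P\'erez for right-angled Artin groups. We deduce a presentation, a characterization of the finiteness properties of these automorphism groups, and cocompact classifying spaces for proper actions when the vertex groups are all finite or all infinite cyclic.
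\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite simplicial graph with vertex set $V$, and let $G_v$, $v\in V$, be non-trivial groups. Their {\sl graph product} $G$ is the quotient of the free product of the $G_v$ by the relations $[G_v,G_w]=1$ for $v,w$ adjacent. Free products, right-angled Artin groups (RAAGs) and right-angled Coxeter groups are the basic examples. An automorphism of $G$ is {\sl symmetric} if it sends every vertex group to a conjugate of a vertex group. These automorphisms form a group $\SAut(G)$, and those preserving the conjugacy class of each $G_v$ form a subgroup $\PAut(G)$ of finite index. We write $\SOut(G)$ and $\POut(G)$ for the images in $\Out(G)$. Generators were found by Genevois and Martin \cite{GM}, who also showed that $\SOut(G)$ has finite index in $\Out(G)$ when the vertex groups are finite.

For free products, McCullough and Miller \cite{MM} built a contractible complex on which $\SOut(G)$ acts. Ardaiz Gal\'e and Mart\'inez P\'erez \cite{AM} attached a Whitehead poset $\Wh_\G$ to every graph and used it to define a complex $\MM_\G$ for the RAAG $A_\G$. Their main theorem is that $\MM_\G$ is contractible. This has since been used to compute the cohomology of the pure symmetric automorphism groups of RAAGs \cite{Ar}. Related complexes with proper actions, also for RAAGs, are due to Corrigan \cite{Co} and Abgrall \cite{Ab}.

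In this paper we strengthen the main theorem of \cite{AM} in two ways: we allow arbitrary vertex groups, and we determine the homotopy type of the fixed point set of every subgroup. An element $A$ of $\Wh_\G$ consists of a partition $A_a$ of $V-\st(a)$ for each $a\in V$, and we write $l(A_a)$ for its number of parts. In Section \ref{sec:construction} we glue copies of $|\Wh_\G|$ to form a complex $\MM(G)$, which is $\MM_\G$ when $G=A_\G$.

\begin{teoA}
The group $\SOut(G)$ acts on $\MM(G)$, and $|\Wh_\G|$ is a strict fundamental domain for $\POut(G)$. The stabilizer in $\POut(G)$ of a simplex of $|\Wh_\G|$ with least vertex $A$ is a direct product $\prod_{a\in V}\overline M(A_a)$, where
$$\overline M(A_a)\cong G_a^{\,l(A_a)-1}\rtimes\Aut(G_a)\ \text{ if }\st(a)\neq V,\qquad \overline M(A_a)\cong\Out(G_a)\ \text{ if }\st(a)=V.$$
\end{teoA}

Our main result needs no hypothesis on the finite graph, the vertex groups or the subgroup. Contractible spaces are understood to be non-empty.

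\begin{teoB}
For any subgroup $H\leq\SOut(G)$ the following are equivalent:
\begin{itemize}
\item[i)] the fixed point set $\MM(G)^H$ is contractible;
\item[ii)] $H$ fixes a point of $\MM(G)$;
\item[iii)] $H$ has a bounded orbit in the $1$-skeleton of $\MM(G)$;
\item[iv)] the $H$-orbit of each conjugacy class of $G$ has bounded syllable length.
\end{itemize}
In particular $\MM(G)$ is contractible, and so is the fixed point set of every finite subgroup of $\SOut(G)$.
\end{teoB}

Thus $\MM(G)$ is a classifying space for the family of subgroups satisfying iv). The equivalence of i), ii) and iii) is what an invariant CAT(0) metric would give. However, Cunningham \cite{Cu} showed that there is no invariant piecewise Euclidean CAT(0) metric already for a free product of four groups of order two.

For free groups, contractibility of the fixed point sets of finite groups in Outer space is classical \cite{KV,HOP}. For free products, fixed points of finite groups were studied by Chen, Glover and Jensen \cite{CGJ} and by Hensel and Kielak \cite{HK}. A bounded growth criterion like iv) for fixing a point in the outer space of a free product appears in work of Guirardel and Horbez \cite{GH}. For RAAGs, Bregman, Charney and Vogtmann \cite{BCV} proved that finite subgroups of the untwisted group $U^0(A_\G)$ fix a point in untwisted Outer space. As far as we know, contractibility of the fixed point sets is new for $\MM_\G$, and contractibility of the complex itself is new for right-angled Coxeter groups.

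We give two applications. Let $\overline M_a$ be the group $\overline M(A_a)$ for the partition $A_a$ of $V-\st(a)$ into connected components. Compatibility is a combinatorial condition on elements of these groups, defined in Sections \ref{sec:construction} and \ref{sec:compat}.

\begin{teoC}
The group $\POut(G)$ is the quotient of the free product of the groups $\overline M_a$, $a\in V$, by the relations saying that compatible elements of distinct factors commute. For $1\leq n\leq\infty$, the group $\SOut(G)$ is of type $\mathrm F_n$ (respectively $\mathrm{FP}_n$) if and only if every $\overline M_a$ is.
\end{teoC}

Presentations of this kind were known for right-angled Coxeter groups \cite{Mu} and for RAAGs \cite{To,KP}. For the second application, recall that a model for $\underline EQ$ is a $Q$-CW complex with finite stabilizers in which every finite subgroup has a contractible fixed point set. Put $\rk(A)=\sum(l(A_a)-1)$, summing over the $a$ with $\st(a)\ne V$.

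\begin{teoD}\leavevmode
\begin{itemize}
\item[i)] If all the vertex groups are finite, then $\MM(G)$ is a cocompact model for $\underline E\SOut(G)$, and $\Out(G)$ has a finite index subgroup with a finite classifying space. Moreover, the stabilizer $Q\leq \SOut(G)$ of any finite set of conjugacy classes of $G$ has a cocompact model for $\underline EQ$.
\item[ii)] For a RAAG $A_\G$ there is a cocompact model for $\underline E\SOut(A_\G)$ of dimension $\max\{\rk(A)\mid A\in\Wh_\G\}$, and no model has smaller dimension.
\end{itemize}
\end{teoD}

The number in ii) is the virtual cohomological dimension computed in \cite{AM,Co}. Part i) gives a cocompact model for $\underline E\Out(G)$ whenever all automorphisms are symmetric, for instance for right-angled Coxeter groups in which no star is contained in another \cite{CG}. We do not obtain such a model for the whole of $\Out(G)$ when there are transvections.

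The proof starts from the method of \cite{CV,MM,AM}, in which stars of nuclear vertices are added in order of height. Disjunction and the use of innermost partitions come from \cite{MM,AM}, and the inequality that drives the argument goes back, for free products, to Collins and Zieschang \cite{CZ}. Three further steps give the fixed point theorem. First, the posets along which we glue are controlled by dismantlable graphs, so a theorem of Hensel, Osajda and Przytycki \cite{HOP} applies to their fixed point sets. Second, a group with bounded orbits preserves a height. It need not be amenable, so we cannot average, and we find the height in a scattered compact space of limits instead. Third, the inequality is strict for suitable words, and this forces the minimum of an improved invariant height to lie below a single vertex. This last step is in the spirit of Kerckhoff's solution of the Nielsen realization problem \cite{Ke}. No result of \cite{MM} or \cite{AM} is assumed.

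\medskip

Section \ref{sec:sym} collects facts on symmetric automorphisms and words. The complex is defined in Section \ref{sec:construction}. Section \ref{sec:compat} contains the proof of Theorem A and the combinatorics of disjunction, and Section \ref{sec:red} deals with heights. Theorem B is proved in Section \ref{sec:proof}, and Theorems C and D in Section \ref{sec:appl}.

\section{Symmetric automorphisms of graph products}\label{sec:sym}

For $a\in V$ let $\lk(a)$ be the set of vertices adjacent to $a$, let $\st(a)=\lk(a)\cup\{a\}$, and let $\G_a=V-\st(a)$, regarded as an induced subgraph. A pair $\{a,b\}$ with $b\in\G_a$ is a {\sl non-edge}. We write $\iota_\gamma$ for conjugation by $\gamma\in G$, and $\pi_a:G\to G_a$ for the retraction killing the other vertex groups.

\subsection{Moves}
An automorphism is {\sl local} if it is given by a graph automorphism $\sigma$ and isomorphisms $G_v\to G_{\sigma(v)}$. It is a {\sl factor automorphism} if moreover $\sigma=1$. We regard $\Aut(G_a)$ as a group of factor automorphisms.

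\begin{defi}[Moves]
A {\sl move at $a$} is a map $f:\G_a\to G_a$ that is constant on connected components. We call $a$ its {\sl operative factor}. The automorphism $C_f$ sends $s\in G_v$ to $f(v)sf(v)^{-1}$ if $v\in\G_a$, and to $s$ if $v\in\st(a)$.
\end{defi}

\begin{teo}[Genevois-Martin {\cite[Theorem A]{GM}}]\label{teo:GM}
The group $\SAut(G)$ is generated by the local automorphisms and the automorphisms $C_f$.
\end{teo}

Local automorphisms normalize the set of all $C_f$, and distinct vertex groups are not conjugate. Hence $\PAut(G)$ is generated by the $C_f$ and the factor automorphisms, and every symmetric automorphism is the product of an element of $\PAut(G)$ and a local automorphism.

For moves $f,z$ at $a$ and $\theta,\eta\in\Aut(G_a)$ we have
\begin{equation}\label{eq:law}
(C_f\theta)(C_z\eta)=C_{(\theta\circ z)f}\,\theta\eta,
\end{equation}
where moves are multiplied pointwise. So the elements $C_f\theta$ form a group $M_a$, which contains $\iota_t$ for all $t\in G_a$. Its image in $\Out(G)$ is denoted $\overline M_a$.

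\begin{lem}\label{lem:rho}
There is a homomorphism $\rho_a:\PAut(G)\to M_a$ which is the identity on $M_a$, is trivial on $M_b$ for $b\neq a$, and sends $\iota_\gamma$ to $\iota_{\pi_a(\gamma)}$.
\end{lem}
\begin{proof}
Given $\alpha$, write $\alpha(G_v)=\gamma_vG_v\gamma_v^{-1}$ and put $f(v)=\pi_a(\gamma_v)$ for $v\in\G_a$. This does not depend on the choice of $\gamma_v$, because $G_v$ is its own normalizer in the quotient $G_a*G_v$ of $G$. Let $\theta$ be the automorphism induced by $\alpha$ on the quotient $G_a$. The pairs $(f,\theta)$ compose according to \eqref{eq:law}. An element of $M_a$ gives its own pair, and an element of $M_b$ with $b\ne a$ gives the trivial pair. As these groups generate $\PAut(G)$, the map $f$ is always a move, and $\rho_a(\alpha)=C_f\theta$ has the stated properties.
\end{proof}

\subsection{Tight words}
A {\sl syllable of type $v$} is a non-trivial element of $G_v$, and a {\sl word} is a finite sequence of syllables. It is {\sl reduced} if between any two syllables of the same type $v$ there is one whose type is not in $\st(v)$. We use Green's normal form theorem \cite{Gr}. Any word can be made reduced by swapping consecutive syllables of adjacent types and by merging or cancelling consecutive syllables of the same type. Two reduced words for the same element differ by swaps.

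The number $|\gamma|_v$ of syllables of type $v$ in a reduced word for $\gamma$ is therefore well defined and subadditive. Put
$$\ell_v(\gamma)=\lim_{n\to\infty}\frac{|\gamma^n|_v}{n},\qquad \ell(\gamma)=\sum_{v\in V}\ell_v(\gamma).$$
These are conjugacy invariants, and $\ell$ is invariant under local automorphisms. A word, possibly empty, is {\sl tight} if all its powers are reduced. For a tight word $w$, the number $\ell_v(w)$ counts its syllables of type $v$.

\begin{lem}\label{lem:tight}\leavevmode
\begin{itemize}
\item[i)] Every $\gamma\in G$ is conjugate to a product $ww'$ with $w$ tight and $w'$ of length at most $|V|$, such that $\ell_v(\varphi(\gamma))=\ell_v(\varphi(w))$ for all $v\in V$ and $\varphi\in\SAut(G)$.
\item[ii)] Let $\{i,j\}$ be a non-edge and let $J_i,J_j$ be conjugates of $G_i,G_j$. For non-trivial $s\in J_i$ and $t\in J_j$, the element $st$ is conjugate to a tight word containing syllables of types $i$ and $j$, whose length does not depend on $s$ and $t$.
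\end{itemize}
\end{lem}
\begin{proof}
For i), take a shortest word representing a conjugate of $\gamma$. All its cyclic permutations are reduced. Let $w'$ consist of the syllables whose type is adjacent to the types of all the other syllables, and let $w$ consist of the rest. Then $w$ is tight. The syllables of $w'$ have distinct types and commute with each other and with $w$. So $\varphi(ww')^n=\varphi(w)^n\varphi(w')^n$, and the length of $\varphi(w')^n$ is bounded independently of $n$.

For ii), after a conjugation we may assume that $J_i=G_i$ and $J_j=\gamma G_j\gamma^{-1}$, where $\gamma$ is a shortest word in its double coset $G_{\st(i)}\gamma G_{\st(j)}$. Here $G_{\st(i)}$ is generated by the $G_v$ with $v\in\st(i)$. Suppose that a power of $s\gamma t'\gamma^{-1}$, where $1\ne t'\in G_j$, has two syllables of type $v$ with only types from $\lk(v)$ between them. They are not both copies of $s$ or both copies of $t'$, since $\{i,j\}$ is a non-edge. So one lies in a copy of $\gamma^{\pm1}$, and the other lies outside that copy. The first can then be swapped to an end of $\gamma^{\pm 1}$, and the neighbouring $s$ or $t'$ has type in $\st(v)$. This contradicts the choice of $\gamma$. Hence $s\gamma t'\gamma^{-1}$ is tight.
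\end{proof}

By i), the {\sl syllable length} of the conjugacy class of $\gamma$, that is, the least length of a word representing a conjugate, lies between $\ell(\gamma)$ and $\ell(\gamma)+|V|$.

\section{Construction of the complex}\label{sec:construction}

We recall the poset $\Wh_\G$ of \cite{AM} in a notation that treats partitions and moves alike.

\begin{defi}[Functions and based partitions]
A {\sl function at $a$} is a map $p$ from $\G_a$ to some set which is constant on connected components. A {\sl based partition at $a$} is a partition of $\G_a$ into unions of components, called {\sl petals}. We view it as the function sending each vertex to its petal. The {\sl full carrier} of a function is the based partition into its fibres.

For functions $p,p'$ at $a$ we write $p\leq p'$, and say that $p'$ {\sl carries} $p$, if $p$ is constant on the fibres of $p'$. The {\sl join} $p\vee p'$ is the coarsest based partition carrying both.
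\end{defi}

For a function $p$ at $a$ and $b\in\G_a$ put
$$p^b=\{d\in\G_a\mid p(d)\neq p(b)\}.$$
The set $\st(b)\cap\G_a$ lies in one component of $\G_a$. Hence
\begin{equation}\label{eq:far}
p^b\subseteq\G_a\cap\G_b .
\end{equation}

\begin{defi}[Crossings and vertex types]
Functions $p$ at $a$ and $q$ at $b$ {\sl cross} if $\{a,b\}$ is a non-edge and $p^b\cap q^a\neq\emptyset$. Otherwise they are {\sl compatible}. A {\sl vertex type} $A=(A_a)_{a\in V}$ is a family of pairwise compatible based partitions, one at each vertex. The vertex types, ordered coordinatewise, form the finite poset $\Wh_\G$. Its least element $\OO$ consists of the {\sl trivial} partitions, those with at most one petal.
\end{defi}

Compatibility with a given function passes to smaller functions. It also passes to joins, since $(p\vee p')^b=p^b\cup p'^b$. So a family of pairwise compatible functions {\sl generates} a vertex type, obtained by taking joins at each vertex. A function is compatible with $A$ if it is compatible with every $A_c$, and a function at $a$ is carried by $A$ if it is carried by $A_a$.

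Let $M(A_a)=\{C_f\theta\in M_a\mid f\leq A_a\}$, and let $S(A)\leq\PAut(G)$ be generated by the groups $M(A_a)$, $a\in V$. Bars denote images in $\Out(G)$. The group $S(\OO)$ is generated by the inner and factor automorphisms, and $A\leq B$ implies $S(A)\leq S(B)$.

\begin{defi}[The complex $\MM(G)$]
For $\alpha\in\PAut(G)$ and $A\in\Wh_\G$ write $[\alpha,A]$ for the pair $(\alpha S(A),A)$. Put $[\alpha,A]\leq[\beta,B]$ if $A\leq B$ and $\alpha S(A)\subseteq\beta S(B)$. We denote by $\MM(G)$ both this poset and its simplicial realization. The vertices $[\alpha]=[\alpha,\OO]$ are called {\sl nuclear}. They form a set $\NN$, with base point $u_0=[1]$.
\end{defi}

The vertices above $[\alpha,A]$ are the finitely many $[\alpha,B]$ with $B\geq A$. Given $\varphi\in\SAut(G)$, choose a local automorphism $\tau$, with graph automorphism $\sigma$, such that $\varphi\tau^{-1}\in\PAut(G)$, and set
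$$\varphi[\alpha,A]=[\varphi\alpha\tau^{-1},\sigma A].$$
This is well defined because $\tau$ is unique up to factor automorphisms and $\tau S(A)\tau^{-1}=S(\sigma A)$. It is an order preserving action, trivial on $\Inn(G)$. In particular, the fixed point set of a subgroup is the realization of the subposet of fixed vertices.

\begin{nota}
If $G=A_\G$, then $\PAut(G)$ is the semidirect product of the pure symmetric automorphism group by the group of inversions, and every $S(A)$ contains the inversions. So $\MM(A_\G)$ is the complex $\MM_\G$, in the coset description of \cite[Section 4]{AM}. If $\G$ has no edges we recover the complex of \cite{MM} for the outer automorphism group.
\end{nota}

\section{Compatibility and disjunction}\label{sec:compat}

\subsection{Compatibility and stabilizers}
By \eqref{eq:law}, multiplying $C_f\theta\in M_a$ by $\iota_t$, $t\in G_a$, does not change the fibres of $f$. By Lemma \ref{lem:rho}, these $\iota_t$ are the only inner automorphisms in $M_a$. We may therefore call the classes of $C_f\theta$ in $\overline M_a$ and $C_g\eta$ in $\overline M_b$ {\sl compatible} when $f$ and $g$ are.

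\begin{lem}\label{lem:commute}
For $a\neq b$, compatible elements of $\overline M_a$ and $\overline M_b$ commute.
\end{lem}
\begin{proof}
Take representatives $C_f\theta$ and $C_g\eta$. If $a$ and $b$ are adjacent, the first is the identity on $G_b$, the second is the identity on $G_a$, and $[G_a,G_b]=1$, so they commute. Otherwise choose the representatives so that $f(b)=1$ and $g(a)=1$. The first then changes only the vertex groups indexed by $f^b\cup\{a\}$ and preserves the subgroup that they generate. The same holds for the second and $g^a\cup\{b\}$. These two sets are disjoint, so the automorphisms commute.
\end{proof}

\noindent{\sl Proof of Theorem A.}
Each simplex is a $\POut(G)$-translate of a unique simplex $[1,A^0]<\dots<[1,A^k]$, whose stabilizer is $\overline S(A^0)$. The groups $\overline M(A_a)$ commute with each other by Lemma \ref{lem:commute}. Their product $\overline S(A)$ is direct because $\rho_a$ induces a retraction $\POut(G)\to\overline M_a$ killing the other factors. If $\G_a=\emptyset$, then $\overline M(A_a)=\Out(G_a)$. Otherwise fix $b\in\G_a$. Each class in $\overline M(A_a)$ has a unique representative $C_f\theta$ with $f(b)=1$, and these form a group isomorphic to $G_a^{\,l(A_a)-1}\rtimes\Aut(G_a)$.\qed

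\begin{lem}\label{lem:below}\leavevmode
\begin{itemize}
\item[i)] The nuclear vertices below $[\alpha,A]$ are the $[\alpha\prod_{a\in V}C_{f_a}]$ with $f_a$ a move carried by $A_a$. The order of the factors is irrelevant.
\item[ii)] Such a vertex lies below $[\alpha,B]$ if and only if $f_a\leq B_a$ for all $a$.
\item[iii)] A set of nuclear vertices below $[\alpha,A]$ which contains $[\alpha]$ has a least upper bound, called its {\sl join}. This is $[\alpha,B]$, where $B$ is generated by the moves used to write the elements of the set as in i).
\end{itemize}
\end{lem}
\begin{proof}
Item i) follows from Lemma \ref{lem:commute}, as $S(\OO)$ contains the factor automorphisms. For ii), note that $\rho_a(\prod_bC_{f_b})=C_{f_a}$ and $\rho_a(S(B))=M(B_a)$. Item iii) follows from ii).
\end{proof}

We call $[\alpha]$ and $[\alpha C_f]$ {\sl neighbours}, for any move $f$. The set of vertices $[\alpha C_f]$ does not depend on the representative $\alpha$ of $[\alpha]$, and the relation is symmetric and $\SOut(G)$-invariant. By Theorem \ref{teo:GM} it makes $\NN$ a connected graph, whose path metric we denote by $\dist$.

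Neighbours have a common upper bound, and nuclear vertices with a common upper bound are at distance at most $|V|$. Hence $\MM(G)$ is connected, and a subset of $\NN$ is bounded for $\dist$ if and only if it is bounded in the $1$-skeleton.

\subsection{Disjunction}

\begin{defi}[Disjunction]
Let $\{a,b\}$ be a non-edge and let $p,q$ be functions at $a,b$. The {\sl disjunction} $p\sm q$ is the map on $\G_a$ which takes the value $p(b)$ on $q^a$ and agrees with $p$ elsewhere.
\end{defi}

This is a function at $a$. Indeed, if $d\in q^a$ is adjacent to $e\in\G_a-q^a$, then $e\in\st(b)$, so $p(e)=p(b)$. The following properties are immediate:
\begin{itemize}
\item $p\sm q$ differs from $p$ exactly on $p^b\cap q^a$, and it is compatible with $q$;
\item if $p$ is a move, then so is $p\sm q$;
\item if $p\leq p'$, then $p\sm q\leq p'\sm q$.
\end{itemize}

\begin{lem}\label{lem:nest}
Let $p$ at $a$ and $r$ at $c$ be compatible functions. Let $b\in\G_a$ and suppose that $c\in p^b$. Then $a,b\in\G_c$, $r(a)=r(b)$ and $r^b\subsetneq p^b$.
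\end{lem}
\begin{proof}
We have $a,b\in\G_c$ by \eqref{eq:far}. Since $b\in p^c$, compatibility gives $b\notin r^a$, so $r(a)=r(b)$. The set $r^b=r^a$ lies in $\G_a$ and misses $p^c$. Thus $p$ takes the value $p(c)\neq p(b)$ on it, and $r^b\subseteq p^b$. Finally $c\in p^b-r^b$.
\end{proof}

The next lemma contains all that we need about innermost partitions; compare \cite[Section 5]{AM}.

\begin{lem}\label{lem:uncross}
Let $\{a,b\}$ be a non-edge and let $p,q$ be functions at $a,b$. If a function $r$ is compatible with $p$ but crosses $p\sm q$, then $r$ crosses $q$ and $r^b\subsetneq p^b$.
\end{lem}
\begin{proof}
Let $r$ be a function at $c$, and take $d\in r^a\cap(p\sm q)^c$. Compatibility gives $p(c)=p(d)$, whereas $p\sm q$ takes different values at $c$ and $d$. So exactly one of $c,d$ lies in $q^a$, and both lie in $p^b\subseteq\G_b$. In particular $d\in q^c$. By Lemma \ref{lem:nest}, $r^a=r^b\subsetneq p^b$. Hence $d\in r^b\cap q^c$, and $r$ crosses $q$.
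\end{proof}

\section{Lemmas of reductivity}\label{sec:red}

\subsection{Heights}
To handle infinite subgroups we need limits of words. If $G_v$ is infinite, let $\widehat G_v=G_v\cup\{\infty_v\}$ be the one-point compactification of the discrete set $G_v$. If it is finite, let $\widehat G_v=G_v$. Left and right translations extend to homeomorphisms fixing $\infty_v$, and isomorphisms between vertex groups extend in the same way.

We now also allow $\infty_v$ as a syllable of type $v$, and call a word {\sl ordinary} if it has no such syllable. Tightness depends only on the sequence of types. Let $\Omega$ be the space of all tight words, topologized as the disjoint union of the compact spaces $\prod_{i}(\widehat G_{v_i}-\{1\})$ over the tight sequences of types $(v_1,\dots,v_n)$. The ordinary words are dense in $\Omega$, and length is locally constant.

\begin{defi}[Gaps]
Read $w\in\Omega$ cyclically. An {\sl $a$-gap} is the stretch from a syllable with type in $\G_a$ to the next such syllable, which may be the same one. Its {\sl ends} are the types $d,e$ of these two syllables, in this order. By tightness, every syllable of type $a$ lies in a gap, and each gap contains at most one. The {\sl label} $\lambda\in\widehat G_a$ of the gap is that syllable, or $1$ if there is none. A move $f$ at $a$ {\sl frustrates} the gap if $f(d)\lambda f(e)^{-1}\neq1$.
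\end{defi}

Let $w^f$ be obtained from $w$ by deleting all syllables of type $a$ and then inserting $f(d)\lambda f(e)^{-1}$ right after the first syllable of each frustrated gap.

\begin{lem}\label{lem:rewrite}
The rule $w\mapsto w^f$ is a continuous map $\Omega\to\Omega$. If $w$ is ordinary, then $w^f$ represents a conjugate of $C_f^{-1}(w)$. Consequently $\ell_v\circ C_f^{-1}=\ell_v$ for all $v\neq a$.
\end{lem}
\begin{proof}
We check that $w^f$ is tight. Two syllables of type $a$ in a power of $w^f$ lie in different gaps, so a type from $\G_a$ occurs between them. Now take two syllables of type $v\neq a$. In the corresponding power of $w$ there is a syllable between them with type outside $\st(v)$. If some such syllable has type other than $a$, it survives. Otherwise $v\in\G_a$, and all the gaps between our two syllables have their ends in $\st(v)\cap\G_a$, where $f$ is constant. Their labels are then only conjugated, so a syllable of type $a$ survives.

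Continuity holds because $1$ is isolated in $\widehat G_a$. The second assertion follows by applying $C_f^{-1}$ to each syllable, since $G_a$ commutes with the syllables of type in $\lk(a)$. The last assertion follows from this and Lemma \ref{lem:tight} i).
\end{proof}

For $\gamma\in G$ define $h_\gamma:\NN\to\N$ by $h_\gamma([\alpha])=\ell(\alpha^{-1}(\gamma))$. The group $\SAut(G)$ acts on $\N^\NN$ by $(\varphi h)(u)=h(\varphi^{-1}u)$, and $\varphi h_\gamma=h_{\varphi(\gamma)}$. We give $\N^\NN$ the topology of pointwise convergence.

By Theorem \ref{teo:GM} and Lemma \ref{lem:rewrite}, for each $\varphi\in\SAut(G)$ there is a continuous map $R_\varphi:\Omega\to\Omega$ taking each ordinary word $w$ to an ordinary word for a conjugate of $\varphi^{-1}(w)$. For $w\in\Omega$ let $h_w([\alpha])$ be the length of $R_\alpha(w)$. This is locally constant in $w$ and agrees with the previous definition on ordinary words. By density it is independent of all choices, and $\varphi^{-1}h_w=h_{R_\varphi(w)}$. The map $w\mapsto h_w$ from $\Omega$ to $\N^\NN$ is continuous.

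\begin{defi}[Heights and reductivity]
A {\sl height} is a function $h_W=\sum_{w\in W}h_w$, where $W$ is a finite tuple of elements of $\Omega$. Translates of heights are heights. We say that $W$ {\sl represents $h$ at $\alpha$} if $\alpha^{-1}h=h_W$. A {\sl vector height} is a map $h:\NN\to\N^k$ whose coordinates are heights. We order $\Z^k$ lexicographically, so that $\N^k$ is well ordered.

Given a vector height $h$ and $\alpha\in\PAut(G)$, the {\sl reductivity} of a move $f$ at $\alpha$ is
$$\red(f)=h([\alpha])-h([\alpha C_f]).$$
The move is {\sl strictly reductive} if $\red(f)>0$, and {\sl neutral} if $\red(f)=0$.
\end{defi}

If $W$ represents a height $h$ at $\alpha$ and $f$ has operative factor $a$, then Lemma \ref{lem:rewrite} gives
\begin{equation}\label{eq:red}
\red(f)=\#\{\text{syllables of type $a$ in }W\}-\#\{\text{$a$-gaps of $W$ frustrated by }f\}.
\end{equation}
Since $w^f$ is at most twice as long as $w$, every height satisfies
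\begin{equation}\label{eq:lip}
h(u')\leq 2^{\dist(u,u')}h(u).
\end{equation}

\subsection{The factorization and crossing lemmas}
Fix a vector height $h$ and $\alpha\in\PAut(G)$.

\begin{lem}[Factorization]\label{lem:fact}
If $f_a$, $a\in V$, are pairwise compatible moves, one at each vertex, then
$$h([\alpha])-h\Big(\Big[\alpha\prod_aC_{f_a}\Big]\Big)=\sum_a\red(f_a).$$
\end{lem}
\begin{proof}
By translation, linearity and density we may assume that $\alpha=1$ and $h=h_\gamma$ with $\gamma\in G$. Let $\beta=\prod_aC_{f_a}$. The factors commute modulo $\Inn(G)$, and those with operative factor other than $a$ preserve $\ell_a$. Hence
$$\ell_a(\gamma)-\ell_a(\beta^{-1}\gamma)=\ell_a(\gamma)-\ell_a(C_{f_a}^{-1}\gamma)=\red(f_a).$$
Now sum over $a$.
\end{proof}

The following bookkeeping will be used twice. Let $\{a,b\}$ be a non-edge and $D\subseteq\G_a\cap\G_b$. A {\sl side} of $D$ in a tuple $W$ is an occurrence of a syllable of type $d\in D$, together with one of the two directions along its cyclic word. A side determines an $a$-gap and a $b$-gap, namely those leaving the syllable in that direction. Walk in that direction to the first syllable whose type $e$ is not in $\st(a)\cap\st(b)$. There are three cases:
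\begin{itemize}
\item[(S$_0$)] $e\in\G_a\cap\G_b$. Both gaps stop at this syllable and have label $1$.
\item[(S$_a$)] $e\in\G_a\cap\st(b)$. The $a$-gap stops at this syllable and has label $1$.
\item[(S$_b$)] $e\in\G_b\cap\st(a)$. The $b$-gap stops at this syllable and has label $1$.
\end{itemize}

\begin{lem}[Crossing inequality]\label{lem:CZ}
Let $\{a,b\}$ be a non-edge and let $f,g$ be moves at $a,b$. Then, in each coordinate,
$$\red(f\sm g)+\red(g\sm f)\geq\red(f)+\red(g).$$
The inequality is strict for the height $h_{\alpha(st)}$ if $s$ is a syllable of type $d\in f^b\cap g^a$ and $t$ is a syllable of type $a$.
\end{lem}
\begin{proof}
Let $W$ represent a coordinate of $h$ at $\alpha$. Put $D=f^b\cap g^a$, $f'=f\sm g$ and $g'=g\sm f$. By \eqref{eq:red} we must show that the total number of frustrated $a$-gaps and $b$-gaps does not increase when $f,g$ are replaced by $f',g'$. Only gaps determined by a side of $D$ can change status.

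Consider a side, with $d,e$ as above. If $e\in D$, we are in case (S$_0$), and neither of its gaps is frustrated after the replacement. Suppose that $e\notin D$. In case (S$_a$) we have $f(e)=f(b)$, in case (S$_b$) we have $g(e)=g(a)$, and in case (S$_0$) at least one of these equalities holds. By symmetry, assume that the $a$-gap has label $1$ and ends $d,e$ in some order, with $f(e)=f(b)$. This gap is frustrated by $f$ and not by $f'$. It is determined by no other side of $D$, since $e\notin D$. So it compensates for any change in the $b$-gap of the same side. This proves the inequality.

The word $st$ has a single $a$-gap, which every move frustrates. It has two $b$-gaps, with label $1$ and ends $d$ and $a$. These are frustrated by $g$ and not by $g'$, so the inequality is strict.
\end{proof}

\begin{nota}
For free products, Lemma \ref{lem:CZ} is the inequality of \cite{CZ} and \cite[Lemma 3.8]{MM}. It is essential to count syllables: an example in \cite[Section 6]{AM} shows that it fails for word length in a free group.

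In Lemma \ref{lem:fact} the operative factors must be distinct. In the free group on $a,b,c$, the partial conjugations of $b$ and of $c$ by $a$ both have reductivity $-2$ on $bc$, for either length, while their product is inner. The Factorization Lemma in the version of \cite{AM} that we consulted is also stated for equal operative factors and disjoint supports. We do not use that case.
\end{nota}

\section{Proof of Theorem B}\label{sec:proof}

We first show that, for any vector height, the fixed point sets in $\MM(G)$ can be computed in the union of the stars of the lowest nuclear vertices. Then, for a subgroup with bounded orbits, we construct an invariant vector height whose lowest vertices have a common upper bound.

\subsection{Poset lemmas}
Topological terms applied to a poset refer to its realization.

\begin{lem}[Quillen {\cite[1.3 and 1.6]{Q}}]\label{lem:quillen}\leavevmode
\begin{itemize}
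\item[i)] Poset maps $\phi,\psi:X\to Y$ with $\phi(x)\leq\psi(x)$ for all $x$ are homotopic.
\item[ii)] A poset map $\phi:X\to Y$ is a homotopy equivalence if $\{x\in X\mid\phi(x)\geq y\}$ is contractible for every $y\in Y$.
\end{itemize}
\end{lem}

A vertex $P$ of a graph is {\sl dominated} by an adjacent vertex $P'$ if every other vertex adjacent to $P$ is adjacent to $P'$. A finite graph is {\sl dismantlable} if it can be reduced to one vertex by successively deleting dominated vertices.

\begin{teo}[Hensel-Osajda-Przytycki \cite{HOP}]\label{teo:HOP}
If a group $H$ acts on a finite dismantlable graph, then its fixed point set in the flag complex of the graph is contractible. Equivalently, the poset of non-empty $H$-invariant cliques is contractible.
\end{teo}

\subsection{Proof of contractibility}
Fix a vector height $h$. For a vertex $x$ of $\MM(G)$ put
$$h(x)=\min\{h(u)\mid u\in\NN,\ u\leq x\},\qquad U(x)=\{y\geq x\mid h(y)<h(x)\}.$$
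Then $x\leq y$ implies $h(x)\geq h(y)$. Let $\Min(x)$ be the set of nuclear vertices attaining the minimum, and let $\mu(x)$ be its join. We have $\mu(x)\leq x$ and $\Min(\mu(x))=\Min(x)$.

\begin{prop}\label{prop:local}
Suppose that $x=\mu(x)$ and that some element of $\Min(x)$ has a neighbour of smaller height. Then $U(x)^H$ is contractible for every $H\leq\SOut(G)$ that fixes $x$ and $h$.
\end{prop}
\begin{proof}
Let $[\alpha]$ be that element, write $x=[\alpha,A]$, and compute reductivities at $\alpha$. Let $Z$ be the set of neutral moves carried by $A$. No move carried by $A$ is strictly reductive. So by Lemma \ref{lem:fact}, the moves used to write the elements of $\Min(x)$ as in Lemma \ref{lem:below} all lie in $Z$. Hence $Z$ generates $A$. Also by Lemma \ref{lem:fact}, a vertex $[\alpha,B]\geq x$ lies in $U(x)$ if and only if some $B_a$ carries a strictly reductive move.

Let $\Delta$ be the graph whose vertices are the elements of $U(x)$ with type differing from $A$ in exactly one coordinate, two being adjacent if they have a common upper bound. It is finite and $H$ acts on it. We identify its vertices with the based partitions $P$, at any vertex $a$, such that $P\geq A_a$, $P$ is compatible with $A$, and $P$ carries a strictly reductive move. Adjacency is then compatibility.

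Send a non-empty clique of $\Delta$ to its least upper bound, and send $y\in U(x)$ to the non-empty clique of vertices of $\Delta$ below $y$. These are $H$-equivariant poset maps, and both composites are comparable to the identity. By Lemma \ref{lem:quillen} i) and Theorem \ref{teo:HOP}, it suffices to prove that $\Delta$ is dismantlable.

\medskip
\noindent{\bf Step 1}: Some strictly reductive move is compatible with $A$.
\smallskip

The elements of $Z$ have finitely many full carriers. Choose a strictly reductive move $f$, say at $b$, which crosses as few of these as possible. If it crosses none, we are done.

Otherwise choose $z\in Z$ crossing $f$ with $z^b$ minimal under inclusion. The elements of $Z$ are pairwise compatible, so by Lemma \ref{lem:uncross} none of them crosses $z\sm f$. By the choice of $f$ we get $\red(z\sm f)\leq0$. Lemma \ref{lem:CZ} then gives $\red(f\sm z)>0$. By Lemma \ref{lem:uncross} again, every element of $Z$ compatible with $f$ is compatible with $f\sm z$. So is $z$, and this contradicts the choice of $f$.

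\medskip
\noindent{\bf Step 2}: The graph $\Delta$ is dismantlable.
\smallskip

Among the moves compatible with $A$ choose $g$, say at $b$, of largest reductivity. It exists because $\N^k$ is well ordered, and it is strictly reductive by Step 1. We delete the vertices of $\Delta$ that cross $g$, one at a time. Among those that remain choose $P$, say at $a$, with $P^b$ minimal. Let $P'$ be the full carrier of $P\sm g$.

We claim that $P'$ is a vertex of $\Delta$. We have $A_a=A_a\sm g\leq P'$. Each $A_c$ is compatible with $P$ and $g$, hence with $P'$ by Lemma \ref{lem:uncross}. Let $f\leq P$ be a strictly reductive move. The same lemma shows that $g\sm f$ is compatible with $A$, so $\red(g\sm f)\leq\red(g)$. Lemma \ref{lem:CZ} gives $\red(f\sm g)\geq\red(f)>0$. As $f\sm g\leq P'$, the claim follows.

The vertex $P'$ is compatible with $g$, so it differs from $P$ and has not been deleted. It is adjacent to $P$, since both are partitions at $a$. By Lemma \ref{lem:uncross} and the minimality of $P^b$, every remaining vertex compatible with $P$ is compatible with $P'$. So $P$ is dominated and can be deleted.

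In the end only the vertices compatible with $g$ remain. One of them is $A_b\vee g$, and it dominates all the others.
\end{proof}

\begin{teo}\label{teo:min}
Let $K\subseteq\NN$ be the set where the vector height $h$ attains its minimum, and let $L$ be the poset of vertices lying above some element of $K$.
\begin{itemize}
\item[i)] If $H\leq\SOut(G)$ fixes $h$, then the inclusion $L^H\to\MM(G)^H$ is a homotopy equivalence.
\item[ii)] Every $u\in\NN-K$ has a neighbour of smaller height, and $K$ spans a connected subgraph of $\NN$.
\end{itemize}
\end{teo}
\begin{proof}
Let $K_0\supseteq K$ be the set of nuclear vertices with no neighbour of smaller height, and define $L_0$ from $K_0$ as $L$ is defined from $K$. By Lemma \ref{lem:fact},
\begin{equation}\label{eq:locmin}
h(y)=h(u)\quad\text{whenever }u\in K_0\text{ and }y\geq u.
\end{equation}
For such $u$ and $y$ we have $u\leq\mu(y)$, so $U(\mu(y))$ is empty. Proposition \ref{prop:local} therefore shows that
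\begin{equation}\label{eq:allmin}
\Min(y)\subseteq K_0\quad\text{for all }y\in L_0.
\end{equation}

For $m\in\N^k$ put $Y_{\leq m}=L_0\cup\{x\mid h(x)\leq m\}$ and $Y_{<m}=L_0\cup\{x\mid h(x)<m\}$. Both are $H$-invariant and closed upwards. Define $\mu_m:Y_{\leq m}\to Y_{\leq m}$ to be the identity on $Y_{<m}$ and $\mu$ elsewhere. If $x\leq y$ both lie outside $Y_{<m}$, then $\Min(x)\subseteq\Min(y)$. It follows that $\mu_m$ is a poset map. It is idempotent and equivariant, and $\mu_m(x)\leq x$. So for its image $Y'$, the inclusion $Y'^H\to Y_{\leq m}^H$ is a homotopy equivalence.

We apply Lemma \ref{lem:quillen} ii) to $Y_{<m}^H\to Y'^H$. The fibre over an element of $Y_{<m}^H$ has a least element. Let $x\in Y'^H-Y_{<m}$. Then $x=\mu(x)$, $h(x)=m$, and $\Min(x)$ is disjoint from $K_0$. If $y\geq x$ has height $m$, then $\Min(x)\subseteq\Min(y)$, so $y\notin L_0$ by \eqref{eq:allmin}. The fibre over $x$ is thus $U(x)^H$, which is contractible by Proposition \ref{prop:local}.

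Hence $Y_{<m}^H\to Y_{\leq m}^H$ is a homotopy equivalence for every $m$. Homotopy groups commute with increasing unions of complexes. By transfinite induction on $m$ and Whitehead's theorem, $L_0^H\to\MM(G)^H$ is a homotopy equivalence.

Taking $H=1$, we see that $L_0$ is connected. By \eqref{eq:locmin}, comparable elements of $L_0$ have the same height. So $h$ is constant on $L_0$ and $K_0=K$. This proves i) and the first part of ii).

Since $L$ is connected, any two elements of $K$ are joined by a sequence in $K$ whose consecutive terms have a common upper bound. Two such terms have the form $[\alpha]$ and $[\alpha\prod_aC_{f_a}]$. By Lemma \ref{lem:fact} all the $f_a$ are neutral, and the partial products give a path in $K$.
\end{proof}

We now attach a height to each vertex. Fix a syllable $s_v$ of each type $v$.

\begin{defi}[The heights $\delta_x$]
A non-edge $\{i,j\}$ is {\sl separated} by a vertex type $B$ if there is $c\in V$ with $i,j\in\G_c$ and $B_c(i)\neq B_c(j)$. For $x=[\alpha,B]$ put
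$$\delta_x=\sum h_{\alpha(s_is_j)},$$
where the sum runs over the non-edges not separated by $B$.
\end{defi}

By Lemma \ref{lem:tight} ii), each summand depends only on the pair $\{\alpha(G_i),\alpha(G_j)\}$ up to simultaneous conjugation. If $\{i,j\}$ is not separated, then every element of $M(B_c)$ sends $(G_i,G_j)$ to a simultaneous conjugate; when $i$ or $j$ lies in $\st(c)$, use that $G_c$ normalizes the corresponding group. So $\delta_x$ depends only on $x$, and $\varphi\delta_x=\delta_{\varphi x}$ for all $\varphi\in\SOut(G)$.

\begin{prop}\label{prop:delta}
For $u\in\NN$, the height $\delta_u$ attains its minimum only at $u$, and $\dist(u,u')\leq\delta_u(u')$ for all $u'\in\NN$. Moreover $\MM(G)$ is contractible.
\end{prop}
\begin{proof}
We may assume $u=u_0$. Then $\delta_u$ is represented at $1$ by the words $s_is_j$, for all non-edges $\{i,j\}$. A move $f$ at $a$ lengthens $s_is_j$ by two if $i,j\in\G_a$ and $f(i)\neq f(j)$. Otherwise it preserves the length. So every non-constant move has negative reductivity, while $[C_f]=u_0$ for constant $f$.

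By Theorem \ref{teo:min} ii), $K=\{u_0\}$, and each $u'$ is joined to $u_0$ by a path along which the height strictly decreases. This gives the inequality. The poset $L$ has least element $u_0$, so $\MM(G)$ is contractible by Theorem \ref{teo:min} i).
\end{proof}

\subsection{Invariant heights}
In this subsection $H\leq\SOut(G)$ is a subgroup such that $Hu_0$ is bounded. A tuple $W$ is {\sl filling} if for every non-edge $\{i,j\}$ some word of $W$ contains syllables of both types $i$ and $j$.

\begin{lem}\label{lem:invariant}
There is an $H$-invariant height $h$ which is a finite non-empty sum of elements of the closure of $\{\delta_{\varphi u_0}\mid\varphi\in H\}$ in $\N^\NN$. It is represented at every $\alpha$ by a filling tuple.
\end{lem}
\begin{proof}
Recall that a space is {\sl scattered} if every non-empty closed subset has an isolated point. A finite product of spaces $\widehat G_v-\{1\}$ is scattered: in a non-empty subset, a point with the fewest infinite coordinates is isolated.

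A continuous Hausdorff image of a compact scattered space is also scattered. Indeed, given a non-empty closed set $E$ in the image, Zorn's lemma provides a minimal closed set $E'$ mapping onto $E$. If $e$ is isolated in $E'$, then the image of the compact set $E'-\{e\}$ is $E$ minus one point, and that point is isolated in $E$.

Consider the tuples $W=(w_{ij})$, indexed by the non-edges, of total length at most $k$ and such that $w_{ij}\in\Omega$ contains the types $i$ and $j$. They form a compact scattered space. So the corresponding heights $h_W$ form a compact scattered set $T_k\subseteq\N^\NN$. By Lemma \ref{lem:tight} ii), $\delta_u\in T_k$ whenever $u\in\NN$ and $\delta_u(u_0)\leq k$. Thus any $\eta$ in the closure of $\{\delta_u\mid u\in\NN\}$ lies in $T_{\eta(u_0)}$. This closure is $\SOut(G)$-invariant, so $\eta$ is a height represented at every $\alpha$ by a filling tuple.

By \eqref{eq:lip}, the numbers $\delta_{\varphi u_0}(u_0)=\delta_{u_0}(\varphi^{-1}u_0)$ are bounded for $\varphi\in H$. So the closure $T$ of $\{\delta_{\varphi u_0}\mid\varphi\in H\}$ lies in some $T_k$, and is compact and scattered. Remove its isolated points repeatedly, taking intersections at limit ordinals. The process reaches the empty set, and by compactness it first does so at a successor ordinal. The last non-empty stage is compact and discrete, hence finite, and it is $H$-invariant. Let $h$ be the sum of its elements.
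\end{proof}

Fix such an $h$ and let $K$ be its minimum set. This set can be infinite, because a gap with label $\infty_a$ is frustrated by every move. We will show that this is the only reason.

Let $u=[\alpha]\in K$ and let $W$ be a filling tuple representing $h$ at $\alpha$. For $a\in V$ let $B_a$ be the finest based partition at $a$ such that every $a$-gap of $W$ with label in $G_a$ has both ends in one petal. By \eqref{eq:red},
\begin{equation}\label{eq:free}
\red(zf)=\red(f)\quad\text{for all moves $z,f$ at $a$ with }z\leq B_a.
\end{equation}
In particular, all moves carried by $B_a$ are neutral.

\begin{lem}\label{lem:B}\leavevmode
\begin{itemize}
\item[i)] Every neutral move at $\alpha$ is compatible with every $B_b$. The family $B=(B_a)$ is a vertex type.
\item[ii)] $B$ does not depend on $W$, $\alpha$ or $u\in K$, and the set $\XX=\{[\beta,B]\mid[\beta]\in K\}$ is $H$-invariant.
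\item[iii)] For each $a$, the neutral moves at $\alpha$ with operative factor $a$ fall into finitely many classes $\{zf\mid z\leq B_a\}$.
\end{itemize}
\end{lem}
\begin{proof}
For i), let $f$ be a move at $a$ which crosses $B_b$, and put $D=f^b\cap B_b^a$. Consider a side of $D$, with $d,e$ as in Section \ref{sec:red}. In cases (S$_0$) and (S$_b$) the $b$-gap has label $1$, so $B_b(e)=B_b(d)$ and $e\in B_b^a\subseteq\G_a$. This excludes (S$_b$). In the two remaining cases the $a$-gap has label $1$ and ends $d,e$, and either $e\in D$ or $f(e)=f(b)$.

Thus $f\sm B_b$ frustrates no gap with an end in $D$, while $f$ frustrates every gap with exactly one end in $D$. Such a gap exists: some word of $W$ contains both a type in $D$ and the type $b$, which lies neither in $D$ nor in $\st(a)$. Other gaps are unaffected, so $\red(f\sm B_b)>\red(f)$. As $u\in K$, the move $f$ is not neutral. Finally, $B_a$ is the join of the moves that it carries, which are neutral, so it is compatible with $B_b$.

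For ii), we first describe $B_a$ in terms of $h$ and $u$. If $G_a$ is finite, then $B_a$ is trivial because $W$ is filling. If $G_a$ is infinite, we claim that $B_a$ is the largest based partition all of whose moves are neutral. Let $P\not\leq B_a$. Then some gap with label in $G_a$ has exactly one end in some petal $E$ of $P$. Let $f_t$ take the value $t\in G_a$ on $E$ and $1$ elsewhere. Each gap with exactly one end in $E$ is frustrated by $f_t$ for all but at most one $t$, and for our gap the exception occurs. The status of the other gaps does not depend on $t$. So $\red(f_t)$ is not constant in $t$, which proves the claim.

We may therefore write $B(u)$, and $B(\varphi u)=\sigma B(u)$ if $\varphi\in H$ induces the graph automorphism $\sigma$. It remains to show that $B(u)$ is constant on $K$. Let $u'=[\alpha C_f]\in K$ with $f$ a move at $a$, and let $z$ be a move carried by $B_b(u)$. Then $[\alpha C_fC_z]\in K$. For $b\neq a$ this follows from i) and Lemma \ref{lem:fact}. For $b=a$ it follows from \eqref{eq:free}, as $C_fC_z=C_{zf}$. Hence $B(u)\leq B(u')$, and equality holds by symmetry. Now use that $K$ is connected.

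For iii), let $f$ be a neutral move at $a$. Let $P$ be the finest based partition such that every gap not frustrated by $f$ has both ends in one petal. Suppose that a gap with label in $G_a$ has its ends in different petals of $P$. Multiply $f$ on the left by a suitable constant on one of these petals. This gap stops being frustrated and no new gap becomes frustrated, contradicting $u\in K$. Hence $P=B_a$.

A gap with ends $d,e$ and label $\lambda$ is not frustrated by $f$ exactly when $f(e)=f(d)\lambda$. So if two neutral moves $f,f'$ frustrate the same gaps, then $f'f^{-1}\leq B_a$. There are finitely many sets of gaps, and iii) follows.
\end{proof}

\begin{lem}\label{lem:finite}
The set $\XX$ is finite.
\end{lem}
\begin{proof}
Make $\XX$ a graph by joining elements that have a common upper bound. We show that it is locally finite and has finite diameter.

Let $x=[\alpha,B]$ with $[\alpha]\in K$. There are finitely many vertices $y=[\alpha,A]$ above $x$. By Lemmas \ref{lem:below} and \ref{lem:fact}, each element of $\XX$ below $y$ has the form $[\alpha\prod_aC_{f_a},B]$ with $f_a\leq A_a$ neutral. Replacing $f_a$ by $zf_a$ with $z\leq B_a$ does not change this vertex. Indeed $C_{zf_a}=C_{f_a}C_z$, and $C_z\in S(B)$ commutes with the other factors modulo $\Inn(G)$. By Lemma \ref{lem:B} iii), finitely many elements of $\XX$ lie below $y$. So the graph is locally finite.

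Let $m$ be the minimum of $h$ and let $u\in K$. Any summand of $h$ in Lemma \ref{lem:invariant} agrees at $u$ with $\delta_{\varphi u_0}$ for some $\varphi\in H$. So $\dist(\varphi u_0,u)\leq m$ by Proposition \ref{prop:delta}, and $K$ is bounded in $\NN$.

Fix $u_1\in K$. By \eqref{eq:lip}, $\delta_{u_1}$ is bounded on $K$, say by $n$. The vector height $(h,\delta_{u_1})$ has minimum set $\{u_1\}$. By Theorem \ref{teo:min} ii), each $u\in K$ is joined to $u_1$ by a path along which it strictly decreases. Such a path stays in $K$ and has length at most $n$.

If $[\alpha]$ and $[\alpha C_f]$ lie in $K$, then $f$ is compatible with $B$ by Lemma \ref{lem:B} i). So $[\alpha,B]$ and $[\alpha C_f,B]$ lie below $[\alpha,A]$, where $A$ is generated by $B$ and $f$. Hence $\XX$ has diameter at most $2n$.
\end{proof}

The function $h'=\sum_{x\in\XX}\delta_x$ is thus an $H$-invariant height. Let $K'\subseteq K$ be the minimum set of the vector height $(h,h')$.

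\begin{prop}\label{prop:join}
The set $K'$ has an upper bound in $\MM(G)$.
\end{prop}
\begin{proof}
Let $u=[\alpha]\in K'$. We claim that the moves which are neutral at $\alpha$ for $(h,h')$ are pairwise compatible. Suppose that two of them, $f$ at $a$ and $g$ at $b$, cross, and put $D=f^b\cap g^a$. Both are compatible with $B$ by Lemma \ref{lem:B} i). Choose $d\in D$ with $B_d^a$ maximal under inclusion.

Suppose that $B$ separates the non-edge $\{d,a\}$, so that $d\in B_c^a$ for some $c\in\G_a$. Since $f$ is compatible with $B_c$, we have $f(c)=f(d)$, so $c\in f^b$. Lemma \ref{lem:nest} gives $B_c(a)=B_c(b)$, so $d\in B_c^b$. Since $g$ is compatible with $B_c$, we have $g(c)=g(d)$. Therefore $c\in D$. But Lemma \ref{lem:nest}, applied to $B_c$, $B_d$ and the vertex $a$, gives $B_d^a\subsetneq B_c^a$. This contradicts the choice of $d$.

So $\{d,a\}$ is not separated, and $h_{\alpha(s_ds_a)}$ is a summand of $\delta_{[\alpha,B]}$ and hence of $h'$. By Lemma \ref{lem:CZ}, $\red(f\sm g)+\red(g\sm f)>0$ for $(h,h')$. This contradicts $u\in K'$ and proves the claim.

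Let $y(u)=[\alpha,A]$, where $A$ is generated by all these neutral moves. By Lemmas \ref{lem:below} and \ref{lem:fact}, every element of $K'$ having a common upper bound with $u$ lies below $y(u)$. So if $u'$ and $u''$ in $K'$ each have a common upper bound with $u$, they have one with each other. Having a common upper bound is therefore an equivalence relation on $K'$. Neighbours are related and $K'$ is connected, so there is a single class. Hence $y(u)$ is an upper bound for $K'$.
\end{proof}

\subsection{End of the proof}
\noindent{\sl Proof of Theorem B.}
Clearly i) implies ii), and ii) implies iii). In iv) we may replace syllable length by $\ell$. For $\varphi\in H$ and $\gamma\in G$, inequality \eqref{eq:lip} and Proposition \ref{prop:delta} give
$$\ell(\varphi(\gamma))\leq2^{\dist(u_0,\varphi u_0)}\ell(\gamma),\qquad \dist(u_0,\varphi u_0)\leq\sum_{\{i,j\}\text{ non-edge}}\ell(\varphi(s_is_j)).$$
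So iii) and iv) are equivalent.

Assume iii), and take the $H$-invariant vector height $(h,h')$ constructed above. Let $L'$ be the poset of vertices lying above some element of $K'$. By Proposition \ref{prop:join} and Lemma \ref{lem:below}, $K'$ has a join $x_*$, which is fixed by $H$. For $x\in L'$ let $\mu(x)$ be the join of $\{u\in K'\mid u\leq x\}$. This defines an equivariant poset map $L'\to L'$ with
$$x\geq\mu(x)\leq x_*.$$
By Lemma \ref{lem:quillen} i), $L'^H$ is contractible. By Theorem \ref{teo:min} i), so is $\MM(G)^H$.\qed

\section{Applications}\label{sec:appl}

\subsection{Presentations and finiteness properties}
We use two standard facts. A group acting on a simply connected simplicial complex with a subcomplex as strict fundamental domain is the direct limit of the stabilizers of the simplices of that subcomplex \cite[Chapter II.12]{BH}. A group acting cocompactly on a contractible complex, with cell stabilizers of type $\mathrm F_n$ or $\mathrm{FP}_n$, is of the same type \cite{Br}.

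\medskip
\noindent{\sl Proof of Theorem C.}
Let $\Pi$ be the quotient of the free product in the statement. Lemma \ref{lem:commute} and Theorem \ref{teo:GM} give an epimorphism $\Pi\to\POut(G)$. By Theorem A there are homomorphisms $\overline S(A)=\prod_a\overline M(A_a)\to\Pi$, and they agree under the inclusions $\overline S(A)\leq\overline S(B)$. Since $\MM(G)$ is contractible, they extend to a homomorphism $\POut(G)\to\Pi$. Each $\overline M_a$ is a factor of some $\overline S(A)$, so the composite $\Pi\to\Pi$ is the identity. Hence $\Pi\cong\POut(G)$.

The properties $\mathrm F_n$ and $\mathrm{FP}_n$ pass to retracts and finite direct products, and they are invariant under commensurability. By Lemma \ref{lem:rho}, each $\overline M_a$ is a retract of $\POut(G)$. This gives one implication.

For the other, by Theorems A and B it suffices to see that $\overline M(A_a)$ is a retract of $\overline M_a$. We may assume $\G_a\neq\emptyset$. Choose a vertex in each petal of $A_a$, call one of them $b$, and represent classes by elements $C_f\theta$ with $f(b)=1$. Replace $f$ on each petal by its value at the chosen vertex. By \eqref{eq:law}, this is a retraction.\qed

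\subsection{Classifying spaces for proper actions}
We use the following construction from the proof of \cite[Proposition 5.1]{LW}. Let $X$ be a cocompact $Q$-CW complex, and suppose that the stabilizer $Q_\kappa$ of each cell $\kappa$ has a cocompact model for $\underline EQ_\kappa$ of dimension $n_\kappa$. Then $X\times\underline EQ$ is $Q$-homotopy equivalent to a cocompact proper $Q$-CW complex of dimension at most $\max_\kappa(n_\kappa+\dim\kappa)$.

\medskip
\noindent{\sl Proof of Theorem D.}
For i), the action on $\MM(G)$ is cocompact with finite stabilizers by Theorem A. So $\MM(G)$ is a model for $\underline E\SOut(G)$ by Theorem B. The maps $\rho_a$ induce a homomorphism from $\POut(G)$ to the finite group $\prod_a\overline M_a$, which is injective on stabilizers. Its kernel acts freely and cocompactly on $\MM(G)$. This kernel has finite index in $\Out(G)$, because $\SOut(G)$ does \cite[Theorem D]{GM}.

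Let $Q$ be the stabilizer of a finite set $\mathcal C$ of conjugacy classes. The height $h=\sum_{[\gamma]\in\mathcal C}h_\gamma$ is $Q$-invariant. Let $K$ and $L$ be as in Theorem \ref{teo:min}. By that theorem and Theorem B, $L$ is a model for $\underline EQ$.

For $[\alpha]\in K$, the function $\ell$ is bounded on $\alpha^{-1}(\mathcal C)$ by the minimum of $h$. By Lemma \ref{lem:tight} i), there are finitely many possibilities for the set $\alpha^{-1}(\mathcal C)$. If $\alpha^{-1}(\mathcal C)=\beta^{-1}(\mathcal C)$, then the class of $\beta\alpha^{-1}$ lies in $Q$. So $K$ consists of finitely many $Q$-orbits. Each nuclear vertex has finitely many vertices above it, so $L$ is cocompact.

For ii), let $Q=\SOut(A_\G)$ and $n=\max_A\rk(A)$. By Theorem B, $\MM_\G\times\underline EQ$ is a model for $\underline EQ$. Consider a $k$-simplex of $\MM_\G$ whose least vertex has type $A$. By Theorem A, its stabilizer in $Q$ is virtually $\Z^{\rk(A)}$. It therefore acts properly and cocompactly by isometries on a Euclidean space of dimension $\rk(A)$, which is a model for its classifying space for proper actions. The rank increases strictly along chains, so $\rk(A)+k\leq n$. The construction above gives a cocompact model for $\underline EQ$ of dimension at most $n$. Since $Q$ contains $\Z^n$, no model has smaller dimension.\qed

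\end{document}
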